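\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{times}
\usepackage{fullpage}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\newcommand\E{\mathbb E}
\newcommand\pr{\mathbb P}
\newcommand\R{\mathbb R}
\newcommand\GG{\mathbb G}
\newcommand\cB{\mathcal B}
\newcommand\cE{\mathcal E}
\newcommand\cG{\mathcal G}
\newcommand\cH{\mathcal H}
\newcommand\cS{\mathcal S}
\newcommand\ve{\mathbf e}
\newcommand\one{\mathbf 1}
\newcommand\Zb{Z_{\mathrm{bal}}}
\newcommand\dc{d_{k,\mathrm{cond}}}
\newcommand\norm[1]{\|#1\|}
\newcommand\avg[1]{\left\langle#1\right\rangle}

\begin{document}

\title{A short proof of the limit law for the number of colourings of a random graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

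\begin{abstract}
We give a short, self-contained proof of Rassmann's theorem on the limiting distribution of the logarithm of the number of $k$-colourings of $G(n,m)$. It covers average degrees $d\le 2(k-1)\ln(k-1)$ for all $k\ge3$, and all $d$ below the condensation threshold for all $k\ge5$. The argument starts from the definition of that threshold and needs neither a formula for it nor any information about clusters of colourings. We also correct an additive constant in the original statement.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
Let $G(n,m)$ be a uniformly random simple graph on $[n]=\{1,\dots,n\}$ with $m=\lceil dn/2\rceil$ edges, where $d>0$ is fixed. Let $Z_k(G)$ be the number of proper $k$-colourings of a graph $G$. The mean of $Z_k(G(n,m))$ has order $k^n(1-1/k)^m$. For small $d$ this is also its typical order, but for large $d$ the mean is carried by rare graphs. The \emph{condensation threshold}, predicted in \cite{pnas} and located for large $k$ in \cite{Cond}, separates these two behaviours on the exponential scale.

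Below this threshold the number of colourings fluctuates remarkably little. For large $k$, Bapst, Coja-Oghlan and Efthymiou \cite{Silent} showed that $\ln Z_k(G(n,m))$ has bounded fluctuations, and Rassmann \cite{Ras} found their limiting law, which is governed by the short cycles of the graph. The existing proofs rest either on a detailed study of the clusters of colourings or on the rigorous cavity method. The purpose of this paper is to show that elementary facts about entropy and concentration suffice.

\subsection{Results}
As in \cite{Ras}, for $k\ge3$ we set
\begin{equation}\label{eq_dc}
\dc=\sup\Big\{d_1>0:\ \liminf_{n\to\infty}\E\big[Z_k(G(n,\lceil d_1n/2\rceil))^{1/n}\big]=k(1-1/k)^{d_1/2}\Big\}.
\end{equation}
For $l\ge1$ let
$$\lambda_l=\frac{d^l}{2l},\qquad\delta_l=\frac{(-1)^l}{(k-1)^{l-1}},$$
and let $X_1,X_2,\dots$ be independent Poisson variables with $\E X_l=\lambda_l$. We write $\cG(n,m)$ for the loopless multigraph whose $m$ edges are drawn from the complete graph uniformly with replacement.

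\begin{theorem}\label{Thm_main}
Suppose that $k\ge3$ and $d\le2(k-1)\ln(k-1)$, or that $k\ge5$ and $d<\dc$. Then the series
$$W=\sum_{l\ge3}\big[X_l\ln(1+\delta_l)-\lambda_l\delta_l\big]$$
converges almost surely and in $L^2$, so that $\E|W|<\infty$. Moreover, in distribution,
\begin{align}
\ln Z_k(G(n,m))-\ln\E[Z_k(G(n,m))]&\ \longrightarrow\ W,\label{eq_main1}\\
\ln Z_k(G(n,m))-\ln\E[Z_k(\cG(n,m))]&\ \longrightarrow\ W-\frac{d^2}{4(k-1)}.\label{eq_main2}
\end{align}
\end{theorem}

This is \cite[Theorem 1.1]{Ras}, with the unspecified constant $k_0$ there replaced by $5$ and with the following correction.

\begin{remark}
The statement printed in \cite{Ras} pairs the left side of \eqref{eq_main1} with the right side of \eqref{eq_main2}. The argument there is carried out with the centring of \eqref{eq_main2}, and its last step exchanges the two expectations because they have the same order. However, their ratio tends to $\exp(-d^2/(4(k-1)))$ rather than to $1$; see \eqref{eq_means} below. Thus the printed pairing is off by this constant, and we prove both correct versions.
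\end{remark}

\subsection{Discussion and further related work}
The proof in \cite{Ras} imports the optimisation theorem of Achlioptas and Naor \cite{AN}, the second moment analysis of \cite{CV} and the cluster size estimates of \cite{Cond}. It then splits the colourings into many classes according to their colour densities and treats these classes simultaneously. Coja-Oghlan, Kapetanopoulos and M\"uller \cite{CKM} later obtained the limit law for all $k\ge3$ and $d<\dc$, as part of a general theory of random constraint satisfaction problems. Their work extends \cite{CEJKK,CKPZ} to hard constraints and goes through a variational formula for the threshold. Mossel, Sly and Sohn \cite{MSS} proved the analogous law for block models with positive edge probabilities, below the weak recovery threshold. These papers prove much that we do not; in particular, we do not compute $\dc$.

Our overall plan is that of \cite{CEJKK,CKM,MSS}: show that two random colourings of a planted graph are nearly uncorrelated, discard the other pairs from the second moment, and apply the small subgraph conditioning method of \cite{RW,Jan}. The savings come from three places.
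\begin{itemize}
\item Both regimes of the theorem are reduced to one statement: at \emph{some} larger density, the planted model has relative entropy $o(n)$ with respect to the uniform one. We read this off from \eqref{eq_dc} in Lemma~\ref{Lem_cond}. One line of monotonicity then controls the overlap at the exact number of edges we need (Lemma~\ref{Lem_overlap}).
\item We replace $Z_k$ by the square root of the number of nearly uncorrelated pairs of colourings. The second moment of this variable follows from the central limit theorem. Colour densities need not be split into classes, and no lattice sums or determinants appear.
\item The entropy inequality behind \cite{AN} is proved directly by quadratic interpolation (Lemma~\ref{Lem_entropy}).
\end{itemize}
Several ingredients have a history of their own. The planted model is used as in \cite{ACO}, and softening the constraints to gain concentration is an idea from \cite{CZ,Cond}. Monotonicity of entropy increments is a standard device in information theory; see \cite{RP}. Gaussian evaluation of second moments appears in \cite{MNS,BMNN}. Lemma~\ref{Lem_entropy} is a known inequality, which combines an extremal property from \cite{AN,HT} with a bound of Hoeffding \cite{Hoe}; a different simplification of \cite{AN} is given in \cite{HPT}.

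\subsection{Preliminaries and notation}
Asymptotic notation refers to $n\to\infty$ with $k,d$ fixed, and $n$ is assumed to be large. We write $\norm{\cdot}$ for the Euclidean norm and $\cH$ for Shannon entropy, and use the conventions $0\ln0=0$, $0^0=1$ and $\ln0=-\infty$. Put $A_j=k^n(1-1/k)^j$.

Under $\pr$, let $\ve_1,\ve_2,\dots$ be independent uniform elements of $[n]^2$. Let $\GG_j=(\ve_1,\dots,\ve_j)$, viewed as a multigraph on $[n]$. Let $C_l$ be the number of cycles of length $l$ in $\GG_m$, where a loop has length $1$ and a pair of parallel non-loop edges has length $2$. Given $C_1=0$, the multigraph $\GG_m$ is distributed as $\cG(n,m)$. Given $C_1=C_2=0$, it is distributed as $G(n,m)$.

Apart from textbook limit theorems, we use only two standard inequalities \cite{BLM}.

\begin{fact}\label{Fact_conc}
Let $x\ge0$.
\begin{enumerate}
\item (Bernstein) If $\xi_1,\dots,\xi_n$ are independent with mean $0$, variance $1$ and $|\xi_i|\le K$, then
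$$\pr\Big[\frac1n\sum_i\xi_i\ge x\Big]\le\exp\Big(-\frac{nx^2}{2(1+Kx/3)}\Big).$$
\item (McDiarmid) If $F$ is a function of $M$ independent variables and altering one of them changes $F$ by at most $K$, then $\pr[F\le\E F-x]\le\exp(-2x^2/(MK^2))$.
\end{enumerate}
\end{fact}

\section{Outline of the proof}

We represent the colours by the vertices $\phi_1,\dots,\phi_k\in\R^{k-1}$ of a regular simplex, scaled so that $\phi_i\cdot\phi_j=k\one\{i=j\}-1$. For a uniformly random $i\in[k]$, the vector $\phi_i$ has mean zero and identity covariance. For maps $\sigma,\tau:[n]\to[k]$ define
$$s(\sigma)=\frac1n\sum_{v}\phi_{\sigma(v)},\qquad r(\sigma,\tau)=\frac1n\sum_{v}\phi_{\sigma(v)}\otimes\phi_{\tau(v)}.$$
We call $r$ the \emph{overlap}. In terms of the matrix $\rho$ with entries $\rho_{ij}=|\sigma^{-1}(i)\cap\tau^{-1}(j)|/n$, expanding the squares gives
\begin{equation}\label{eq_sr}
\norm{s(\sigma)}^2=k\sum_i\Big(\frac{|\sigma^{-1}(i)|}n-\frac1k\Big)^2,\qquad
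\norm{r(\sigma,\tau)}^2=k^2\norm\rho^2-1-\norm{s(\sigma)}^2-\norm{s(\tau)}^2.
\end{equation}
Next, let
$$\psi_\sigma(u,v)=\frac{k}{k-1}\one\{\sigma(u)\ne\sigma(v)\}=1-\frac{\phi_{\sigma(u)}\cdot\phi_{\sigma(v)}}{k-1}.$$
Averaging over $(u,v)\in[n]^2$, we find
\begin{equation}\label{eq_p}
\begin{aligned}
p_\sigma&:=\E[\psi_\sigma(\ve_1)]=1-\frac{\norm{s(\sigma)}^2}{k-1},\\
p_{\sigma\tau}&:=\E[\psi_\sigma(\ve_1)\psi_\tau(\ve_1)]=1-\frac{\norm{s(\sigma)}^2+\norm{s(\tau)}^2}{k-1}+\frac{\norm{r(\sigma,\tau)}^2}{(k-1)^2}.
\end{aligned}
\end{equation}
Thus $\sigma$ is a colouring of $\GG_j$ with probability $(1-1/k)^jp_\sigma^j$, and both $\sigma$ and $\tau$ are with probability $(1-1/k)^{2j}p_{\sigma\tau}^j$.

Let $\cB$ be the set of \emph{balanced} maps, those with $\norm{s(\sigma)}\le n^{-1/3}$, and let $\Zb$ count the balanced colourings. In Section~\ref{Sec_first} we show that these carry the first moment.

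\begin{proposition}\label{Prop_first}
We have $\E[\Zb(\GG_m)]\sim\E[Z_k(\GG_m)]\sim\gamma A_m$, where $\gamma=(1+d/(k-1))^{-(k-1)/2}$.
\end{proposition}

For a non-constant map $\sigma$, let $\pr_\sigma$ be the law under which $\ve_1,\ve_2,\dots$ are independent and uniform on the pairs $(u,v)$ with $\sigma(u)\ne\sigma(v)$. In the \emph{planted model} $\pr^*$, we choose $\sigma^*\in\cB$ with probability proportional to $p_{\sigma^*}^m$ and then draw the whole sequence of edges from $\pr_{\sigma^*}$. The density of the planted law of $\GG_j$ with respect to its law under $\pr$ is
$$\Lambda_j=\sum_{\sigma\in\cB}p_\sigma^{m-j}\prod_{i\le j}\psi_\sigma(\ve_i)\Big/\sum_{\sigma\in\cB}p_\sigma^m.$$
The denominator is asymptotic to $\gamma k^n$ by Proposition~\ref{Prop_first}, and $p_\sigma=1-O(n^{-2/3})$ on $\cB$. Hence
\begin{equation}\label{eq_Lambda}
\Lambda_m=\frac{\Zb(\GG_m)}{\E[\Zb(\GG_m)]},\qquad
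\Lambda_j=\exp(o(n))\,\frac{\Zb(\GG_j)}{A_j}\quad\text{for }j=O(n),
\end{equation}
uniformly in $\GG_j$. By Bayes' rule, $\sigma^*$ given $\GG_m$ is a uniformly random balanced colouring of $\GG_m$. We write $\avg{\cdot}$ for the average over two independent such colourings $\sigma,\tau$.

The cycle counts in the two models are well known. A proof is included in Appendix~\ref{Sec_cycles}.

\begin{proposition}\label{Prop_cycles}
For all $d>0$ and $L\ge1$, the counts $C_1,\dots,C_L$ converge jointly in distribution to independent Poisson variables. Their means are $\lambda_l$ under $\pr$ and $\lambda_l(1+\delta_l)$ under $\pr^*$.
\end{proposition}

Let $Q_\eta$ be the number of ordered pairs of balanced colourings of $\GG_m$ with $\norm{r(\sigma,\tau)}\le\eta$. In Section~\ref{Sec_second} we estimate its mean and show that the remaining pairs can be ignored.

\begin{proposition}\label{Prop_second}
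If $d<(k-1)^2$, then there is $\eta>0$ such that $\E[Q_\eta]\le(V+o(1))\,\E[\Zb(\GG_m)]^2$, where
$$V=\Big(1-\frac d{(k-1)^2}\Big)^{-(k-1)^2/2}=\exp\Big(\sum_{l\ge1}\lambda_l\delta_l^2\Big).$$
\end{proposition}

\begin{proposition}\label{Prop_overlap}
Under the assumptions of Theorem~\ref{Thm_main}, we have $\E^*\avg{\norm{r(\sigma,\tau)}^2}=o(1)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{Thm_main}]
We first check that $d<(k-1)^2$. In the first regime this holds because $2\ln x<x$. For the second, let $d_1$ belong to the set in \eqref{eq_dc} and put $M=\lceil d_1n/2\rceil$. By Proposition~\ref{Prop_cycles}, $\GG_M$ is simple with probability $\Omega(1)$. Since $Z_k$ is an integer,
$$\Omega(1)=\E[Z_k(G(n,M))^{1/n}]\le\E[Z_k(G(n,M))]=O(A_M).$$
This forces $k(1-1/k)^{d_1/2}\ge1$. As $-\ln(1-1/k)\ge2/(2k-1)$, we get $\dc\le(2k-1)\ln k$, which is less than $(k-1)^2$ for $k\ge5$.

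Hence $\sum_l\lambda_l\delta_l^2<\infty$. The terms of $W$ are independent, and their means and variances are $O(\lambda_l\delta_l^2)$ because $|\delta_l|\le1/4$ for $l\ge3$. So the series converges almost surely and in $L^2$.

Take $\eta$ from Proposition~\ref{Prop_second} and put
$$\widehat Z=\frac{Z_k(\GG_m)}{\E[Z_k(\GG_m)]},\qquad\widetilde Z=\frac{\sqrt{Q_\eta}}{\E[\Zb(\GG_m)]}.$$
If $\Zb(\GG_m)>0$, then $\widetilde Z=\Lambda_m\sqrt{1-\avg{\one\{\norm r>\eta\}}}$. Otherwise $\widetilde Z=\Lambda_m=0$. Since $0\le1-\sqrt{1-x}\le x$ on $[0,1]$, Propositions~\ref{Prop_first}, \ref{Prop_second} and~\ref{Prop_overlap} give
\begin{equation}\label{eq_approx}
\E|\widehat Z-\Lambda_m|=o(1),\qquad
\E|\Lambda_m-\widetilde Z|\le\eta^{-2}\,\E^*\avg{\norm r^2}=o(1),\qquad
\E[\widetilde Z^2]\le V+o(1).
\end{equation}

The sequence $(\widetilde Z,C_1,C_2,\dots)$ is tight. By Proposition~\ref{Prop_cycles}, we may write any subsequential limit in distribution as $(Y,X_1,X_2,\dots)$. By \eqref{eq_approx}, $\widetilde Z$ is uniformly integrable and $\E[Y^2]\le V$. Define
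$$Y_L=\prod_{l=1}^L(1+\delta_l)^{X_l}\exp(-\lambda_l\delta_l).$$
This is the likelihood ratio of the two Poisson laws in Proposition~\ref{Prop_cycles}. Therefore, for all integers $c_1,\dots,c_L\ge0$, with limits along the subsequence,
\begin{align*}
\E[Y\one\{\forall l\le L:X_l=c_l\}]&=\lim\E[\Lambda_m\one\{\forall l\le L:C_l=c_l\}]\\
&=\lim\pr^*[\forall l\le L:C_l=c_l]=\E[Y_L\one\{\forall l\le L:X_l=c_l\}].
\end{align*}
Thus $\E[Y\mid X_1,\dots,X_L]=Y_L$, and so
$$\E[(Y-Y_L)^2]=\E[Y^2]-\E[Y_L^2]\le V-\exp\Big(\sum_{l\le L}\lambda_l\delta_l^2\Big)\longrightarrow0\qquad(L\to\infty).$$
It follows that $Y=Y_2\exp(W)$ almost surely, whichever subsequence was chosen. By \eqref{eq_approx}, the triple $(\widehat Z,C_1,C_2)$ therefore converges in distribution to $(Y_2\exp(W),X_1,X_2)$. Conditioning on $C_1=C_2=0$, we obtain
\begin{equation}\label{eq_limit}
\ln Z_k(G(n,m))-\ln\E[Z_k(\GG_m)]\ \longrightarrow\ W-\lambda_1\delta_1-\lambda_2\delta_2.
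\end{equation}

It remains to change the centring. By \eqref{eq_approx} and Proposition~\ref{Prop_cycles},
$$\E[\widehat Z\mid C_1=\dots=C_L=0]=\frac{\pr^*[C_1=\dots=C_L=0]}{\pr[C_1=\dots=C_L=0]}+o(1)=\exp\Big(-\sum_{l\le L}\lambda_l\delta_l\Big)+o(1).$$
The cases $L=1$ and $L=2$ read
\begin{equation}\label{eq_means}
\frac{\E[Z_k(\cG(n,m))]}{\E[Z_k(\GG_m)]}\to\exp(-\lambda_1\delta_1),\qquad
\frac{\E[Z_k(G(n,m))]}{\E[Z_k(\GG_m)]}\to\exp(-\lambda_1\delta_1-\lambda_2\delta_2).
\end{equation}
Since $\lambda_2\delta_2=d^2/(4(k-1))$, \eqref{eq_limit} and \eqref{eq_means} yield \eqref{eq_main1} and \eqref{eq_main2}.
\end{proof}

\section{The first moment}\label{Sec_first}

In this section and in Section~\ref{Sec_const}, $\sigma$ and $\tau$ are independent uniformly random maps $[n]\to[k]$. The vectors $(\phi_{\sigma(v)},\phi_{\tau(v)},\phi_{\sigma(v)}\otimes\phi_{\tau(v)})$, $v\in[n]$, are independent and identically distributed, with mean zero and identity covariance. By the central limit theorem,
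\begin{equation}\label{eq_clt}
\sqrt n\,\big(s(\sigma),s(\tau),r(\sigma,\tau)\big)\ \longrightarrow\ (S,S',R),
\end{equation}
where $S,S',R$ are independent standard Gaussian vectors of dimensions $k-1$, $k-1$ and $(k-1)^2$. Recall that a standard Gaussian vector $N$ of dimension $h$ satisfies $\E\exp(t\norm N^2/2)=(1-t)^{-h/2}$ for $t<1$.

\begin{proof}[Proof of Proposition~\ref{Prop_first}]
We have $\E[Z_k(\GG_m)]=A_m\E[p_\sigma^m]$ and $\E[\Zb(\GG_m)]=A_m\E[p_\sigma^m\one\{\sigma\in\cB\}]$. By \eqref{eq_p} and \eqref{eq_clt}, $\pr[\sigma\in\cB]\to1$ and $p_\sigma^m$ converges in distribution to $\exp(-d\norm S^2/(2(k-1)))$, whose mean is $\gamma$. As $0\le p_\sigma\le1$, bounded convergence completes the proof.
\end{proof}

\section{The second moment}\label{Sec_second}

We first compute the contribution of the small overlaps. The rest of the section is devoted to Proposition~\ref{Prop_overlap}.

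\subsection{The contribution of small overlaps}\label{Sec_const}

\begin{proof}[Proof of Proposition~\ref{Prop_second}]
Dropping the balance condition gives $\E[Q_\eta]\le A_m^2\,\E[T]$, where $T=p_{\sigma\tau}^m\one\{\norm r\le\eta\}$. For any fixed $\eta>0$, \eqref{eq_p} and \eqref{eq_clt} show that $T$ converges in distribution to
$$\exp\Big(-\frac{d(\norm S^2+\norm{S'}^2)}{2(k-1)}+\frac{d\norm R^2}{2(k-1)^2}\Big),$$
whose mean is $\gamma^2V$. By Proposition~\ref{Prop_first}, it suffices to choose $\eta$ so that $T$ is uniformly integrable.

Fix $\alpha<1$ with $\alpha^3>d/(k-1)^2$, and define $\eta$ by $1+(k-1)\eta/3=1/\alpha$. Take a finite set $U$ of unit vectors such that $\max_{u\in U}u\cdot z\ge\alpha\norm z$ for all $z\in\R^{(k-1)^2}$. Each $u\cdot r$ is an average of $n$ independent variables with mean $0$, variance $1$ and absolute value at most $k-1$. Bernstein's inequality therefore yields
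$$\pr[x\le\norm r\le\eta]\le|U|\exp(-\alpha^3nx^2/2)\qquad(x\ge0).$$
By \eqref{eq_p} we have $p_{\sigma\tau}^m\le\exp(\theta_nn\norm r^2/2)$, where $\theta_n=2m/(n(k-1)^2)$. Hence $\pr[T\ge y]\le|U|y^{-\alpha^3/\theta_n}$ for $y\ge1$. Since $\alpha^3/\theta_n$ tends to a limit greater than $1$, uniform integrability follows.
\end{proof}

\subsection{From relative entropy to the overlap}
Let $D_j=\E^*[\ln\Lambda_j]$ be the relative entropy of the planted law of $\GG_j$ with respect to the uniform law.

\begin{lemma}\label{Lem_overlap}
Let $d_1>d$ and $M=\lceil d_1n/2\rceil$. If $D_M=o(n)$, then $\E^*\avg{\norm r^2}=o(1)$.
\end{lemma}

\begin{proof}
Under $\pr^*$, the entropy of $(\ve_1,\dots,\ve_j)$ is $2j\ln n-D_j$. Thus
$$\Delta_j:=D_{j+1}-D_j=2\ln n-\cH(\ve_{j+1}\mid\ve_1,\dots,\ve_j)\ge0.$$
The edges are exchangeable and conditioning does not increase entropy, so $\Delta_j$ is non-decreasing in $j$. Consequently,
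$$\Delta_m\le\frac{D_M}{M-m}=o(1).$$

Given $\GG_m$, the edge $\ve_{m+1}$ equals $e\in[n]^2$ with probability $f(e)/n^2$, where $f(e)=\avg{\psi_\sigma(e)/p_\sigma}$. The function $f$ has average $1$ and takes values in $[0,2]$. On this interval $z\ln z\ge z-1+(z-1)^2/4$. Hence, by \eqref{eq_p} and because $\sigma,\tau$ are balanced,
\begin{align*}
4\Delta_m=4\,\E^*\Big[\frac1{n^2}\sum_ef(e)\ln f(e)\Big]&\ge\E^*\Big[\frac1{n^2}\sum_ef(e)^2\Big]-1\\
&=\E^*\avg{\frac{p_{\sigma\tau}}{p_\sigma p_\tau}}-1=\frac{\E^*\avg{\norm r^2}}{(k-1)^2}+o(1).\qedhere
\end{align*}
\end{proof}

\subsection{The Achlioptas--Naor regime}
In the first regime we bound $D_M$ by means of the following inequality. Put $\kappa=\frac{k-1}{k-2}\ln(k-1)$.

\begin{lemma}\label{Lem_entropy}
Every probability vector $x$ on $[k]$ satisfies $\ln k-\cH(x)\ge\kappa\,(\norm x^2-1/k)$.
\end{lemma}

\begin{proof}
Write $a=1/k$. Choose $t\in[a,1]$ such that the probability vector $y=(t,u,\dots,u)$, where $u=(1-t)/(k-1)$, has the same norm as $x$. This means that $\norm x^2-a=\frac k{k-1}(t-a)^2$. Cauchy--Schwarz, applied to the coordinates other than $x_i$, gives $\norm x^2-a\ge\frac k{k-1}(x_i-a)^2$. So $x_i\le t$ for all $i$.

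We claim that $\cH(x)\le\cH(y)$. If $t\in\{a,1\}$, then $x$ is a permutation of $y$. Otherwise, let $P$ be the polynomial of degree at most two that agrees with $g(z)=z\ln z$ at $t$, and to first order at $u$. For $0<z\le t$, the interpolation remainder formula provides $\xi>0$ with
$$g(z)-P(z)=\tfrac16g'''(\xi)(z-u)^2(z-t)\ge0,$$
because $g'''<0$. By continuity, $g\ge P$ on $[0,t]$. As $x$ and $y$ have the same sum and the same sum of squares, $-\cH(x)\ge\sum_iP(x_i)=\sum_iP(y_i)=-\cH(y)$, as claimed.

Next, the function
$$h(z)=g(z)+g(1-z)=-\ln2+\sum_{j\ge1}\frac{(2z-1)^{2j}}{2j(2j-1)}$$
is a convex function of $(z-1/2)^2$. Its slope in that variable at $z=a$ is $h'(a)/(2a-1)=\kappa k/(k-1)$. Therefore
$$h(t)-h(a)\ge\frac{\kappa k}{k-1}\Big[\big(t-\tfrac12\big)^2-\big(a-\tfrac12\big)^2\Big]=\frac{\kappa k}{k-1}(t-a)^2+h'(a)(t-a).$$
Since $\ln k-\cH(y)=h(t)-h(a)-h'(a)(t-a)$, the assertion follows.
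\end{proof}

\begin{lemma}\label{Lem_AN}
Let $d_1=2\kappa(k-1)^2/k$ and $M=\lceil d_1n/2\rceil$. Then $D_M=o(n)$.
\end{lemma}

\begin{proof}
By Jensen's inequality, $0\le D_M\le\ln\E^*[\Lambda_M]=\ln\E[\Lambda_M^2]$. By \eqref{eq_Lambda}, \eqref{eq_p} and \eqref{eq_sr},
$$\E[\Lambda_M^2]=\frac{\exp(o(n))}{k^{2n}}\sum_{\sigma,\tau\in\cB}p_{\sigma\tau}^M
\le\exp(o(n))\max_\rho\exp\Big(n\Big[\cH(\rho)-2\ln k+\frac\kappa k\big(k^2\norm\rho^2-1\big)\Big]\Big).$$
Here $\rho$ ranges over the matrices of pairs of balanced maps. We used that there are polynomially many such matrices, that each arises from at most $\exp(n\cH(\rho))$ pairs, and that $M/(k-1)^2=\kappa n/k+O(1)$.

Write the $i$th row of $\rho$ as $w_ix^{(i)}$, where $x^{(i)}$ is a probability vector and $w_i=1/k+o(1)$. Lemma~\ref{Lem_entropy} gives
$$\cH(\rho)=\cH(w)+\sum_iw_i\cH(x^{(i)})\le2\ln k-\kappa\sum_iw_i\Big(\norm{x^{(i)}}^2-\frac1k\Big)=2\ln k-\frac\kappa k\big(k^2\norm\rho^2-1\big)+o(1),$$
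uniformly in $\rho$. Thus $\E[\Lambda_M^2]\le\exp(o(n))$.
\end{proof}

\subsection{Up to the condensation threshold}
In the second regime the bound on $D_M$ comes from the definition of $\dc$.

\begin{lemma}\label{Lem_cond}
Let $d_1$ belong to the set in \eqref{eq_dc} and let $M=\lceil d_1n/2\rceil$. Then $D_M=o(n)$.
\end{lemma}

\begin{proof}
Write $Z=Z_k(\GG_M)$. Fix $b\in(0,1)$ and let
$$F=\ln\Big(\frac1{A_M}\sum_{\sigma:[n]\to[k]}b^{\,|\{i\le M:\ \ve_i\text{ is monochromatic under }\sigma\}|}\Big).$$
Then $F\ge\ln(Z/A_M)$. Moreover, $F$ is invariant under relabelling the vertices, and replacing one edge changes it by at most $\ln(1/b)$. Under any $\sigma$, a uniformly random edge is monochromatic with probability at least $1/k$. So
$$\E[\exp(F)]\le\Big(\frac{1-(1-b)/k}{1-1/k}\Big)^M\le\exp(bM).$$
By Markov's inequality, the event $\cE=\{F\le2bM\}$ has probability $1-o(1)$.

We first find one map $\sigma$ for which $\pr_\sigma[\cE]$ is not exponentially small. Let $\cS$ be the event that $\GG_M$ is simple; by Proposition~\ref{Prop_cycles}, $\pr[\cS]=\Omega(1)$. The assumption on $d_1$, Jensen's inequality and the bound $Z^{1/n}\le k$ give
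$$k(1-1/k)^{d_1/2}-o(1)\le\E[Z^{1/n}\mid\cS]\le\E[Z\one_\cE\mid\cS]^{1/n}+k\,\pr[\neg\cE\mid\cS].$$
The last term is $o(1)$. Therefore, summing over non-constant maps $\sigma$,
$$\exp(-o(n))\le\frac{\E[Z\one_\cE]}{A_M}=k^{-n}\sum_\sigma p_\sigma^M\,\pr_\sigma[\cE].$$
Hence some $\sigma=\sigma_n$ satisfies both $p_\sigma^M\ge\exp(-o(n))$ and $\pr_\sigma[\cE]\ge\exp(-o(n))$. The first bound and \eqref{eq_p} imply $\norm{s(\sigma)}=o(1)$. The second bound and McDiarmid's inequality imply
$$\E_\sigma[F]\le2bM+o(n).$$

Now let $\tau\in\cB$. By \eqref{eq_sr}, the colour classes of both $\sigma$ and $\tau$ have size $n/k+o(n)$. After relabelling the vertices, which does not affect $\E_\tau[F]$, we may assume that $\tau$ differs from $\sigma$ on $o(n)$ vertices. The laws of one edge under $\pr_\sigma$ and $\pr_\tau$ are then at total variation distance $o(1)$. So the two edge sequences can be coupled to differ in $o(n)$ of the first $M$ positions in expectation. It follows that $\E_\tau[F]\le2bM+o(n)$, uniformly in $\tau\in\cB$. Finally, by \eqref{eq_Lambda},
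$$0\le D_M\le\E^*[F]+o(n)\le2bM+o(n).$$
As $b$ was arbitrary, $D_M=o(n)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop_overlap}]
Suppose that $d\le2(k-1)\ln(k-1)$. The number $d_1=\frac{(k-1)^2}{k(k-2)}\cdot2(k-1)\ln(k-1)$ of Lemma~\ref{Lem_AN} is then strictly larger than $d$. If instead $d<\dc$, then the set in \eqref{eq_dc} contains some $d_1>d$, to which Lemma~\ref{Lem_cond} applies. In both cases Lemma~\ref{Lem_overlap} gives the assertion.
\end{proof}

\appendix
\section{Counting short cycles}\label{Sec_cycles}

\begin{proof}[Proof of Proposition~\ref{Prop_cycles}]
Since $\pr^*$ is a mixture of the laws $\pr_\sigma$ with $\sigma\in\cB$, it suffices to treat $\pr$ and $\pr_\sigma$ for an arbitrary sequence $\sigma=\sigma_n\in\cB$. In both cases the edges are independent, and each equals $(u,v)$ with probability $(1+o(1))kB_{\sigma(u)\sigma(v)}/n^2$. Here $B=J/k$ under $\pr$ and $B=(J-I)/(k-1)$ under $\pr_\sigma$, where $J$ is the all-ones $k\times k$ matrix.

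A cycle of length $l$ is specified by a sequence of $l$ distinct vertices, a sequence of $l$ distinct edge indices and one of two orientations for each edge. Every cycle arises $2l$ times in this way, also for $l=1,2$. Summing over the colours of the vertices, we see that the expectation of $C_l$ is
$$\frac{(2m)^l}{2l}\Big(\frac nk\Big)^l\Big(\frac k{n^2}\Big)^l\operatorname{tr}(B^l)+o(1)=\lambda_l\operatorname{tr}(B^l)+o(1).$$
The trace is $1$ for $B=J/k$. The matrix $(J-I)/(k-1)$ has eigenvalues $1$ and $-1/(k-1)$, the latter with multiplicity $k-1$, so in this case the trace is $1+\delta_l$.

A joint factorial moment of $C_1,\dots,C_L$ is the expected number of tuples of distinct cycles of prescribed lengths. By the same count, the contribution of the vertex-disjoint tuples tends to the product of the corresponding limits $\lambda_l\operatorname{tr}(B^l)$. In any other tuple, the union of the cycles has $v$ vertices and $j>v$ edges. There are boundedly many shapes for this union, and each contributes $O(n^vm^jn^{-2j})=O(1/n)$. Thus all joint factorial moments converge to those of the stated independent Poisson variables, which implies convergence in distribution \cite[Theorem 6.10]{JLR}.
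\end{proof}

\end{document}
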